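\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\def\hh{\mathcal{H}}
\def\hf{\mathcal{F}}
\def\hm{\mathcal{M}}
\def\hn{\mathcal{N}}
\def\hp{\mathcal{P}}

\begin{document}
\title{\bf\Large Vertices and Edges in Matching-critical Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is called $\nu$-critical if replacing any member by a non-empty proper subset increases the matching number. Let $f(k,s)$ and $g(k,s)$ be the largest number of vertices and of edges, respectively, in a $\nu$-critical family of rank at most $k$ with matching number $s$. A problem going back to Lov\'asz asks whether $f(k,s)$ is linear in $s$ for fixed $k$, as it is for graphs. We show that the answer is negative for every $k\geq 3$, and that the true order is $s^{k-1}$. More precisely, $f(k,s)$ equals $\binom{ks+k-1}{k-1}$ up to an absolute constant factor for all $s\geq k\geq 2$, and up to a factor $e^{o(k)}$ for all $s$. We also prove that Lov\'asz's inequality $g(k,s)\leq (ks)^k$ is sharp up to a factor $O(k^2)$ for $s\geq k$.
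\end{abstract}

\section{Introduction}

Throughout, a {\it family} is a finite collection of non-empty finite sets, called its {\it edges}, and $[n]=\{1,\ldots,n\}$. The {\it rank} of a family $\hh$ is the largest size of an edge. The union $V(\hh)$ of the edges is its set of {\it vertices}. A {\it matching} is a collection of pairwise disjoint edges, and $\nu(\hh)$ is the largest size of a matching. We assume $k\geq 2$ and $s\geq 1$.

Many problems on families with a given matching number are handled by shrinking the edges for as long as the matching number stays the same. This leads to the following notion.

\begin{defn}
A family $\hh$ is {\it $\nu$-critical} if replacing any edge by a non-empty proper subset of it increases $\nu(\hh)$. Let $f(k,s)$ and $g(k,s)$ be the maxima of $|V(\hh)|$ and $|\hh|$, respectively, over all $\nu$-critical families $\hh$ of rank at most $k$ with $\nu(\hh)=s$.
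\end{defn}

The study of the case $s=1$ goes back to Erd\H{o}s and Lov\'asz \cite{EL}. Lov\'asz \cite{L75} showed that both functions are finite for every $s$. His bound on $f(k,s)$ was later improved by Tuza.

\begin{thm}[\cite{L75,T85}]
For all $k$ and $s$,
\begin{align}\label{ineq-old}
g(k,s)\leq (ks)^k \quad\mbox{ and }\quad f(k,s)\leq \binom{ks+k}{k}=(s+1)\binom{ks+k-1}{k-1}.
\end{align}
\end{thm}

For $s=1$ the second bound is sharp up to a constant factor \cite{T85}. Recent work on the case $s=1$ includes \cite{IKLLS} for vertices and \cite{Z24,FWYZ} for edges. For fixed $k$ and growing $s$, the bound on $f(k,s)$ in \eqref{ineq-old} has order $s^k$. On the other hand, the standard examples have only $O(s)$ vertices. These are the complete family $\binom{[ks+k-1]}{k}$ and disjoint unions of $s$ intersecting families. Moreover, Gallai's lemma on factor-critical graphs \cite{G63} gives $f(2,s)=3s$. The following question goes back to Lov\'asz \cite{L75}; see \cite{T85,F88,T01} for background.

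\begin{prob}\label{prob-main}
Is there, for every $k$, a constant $c_k$ such that $f(k,s)\leq c_ks$ for all $s$?
\end{prob}

We first show that the answer is negative even for 3-uniform families.

\begin{thm}\label{main-1}
For every $m\geq 3$ there is a $3$-uniform $\nu$-critical family with matching number $2m+1$ and with $\binom{m}{2}+6m+6$ vertices.
\end{thm}

The main theorem determines $f(k,s)$ for $s\geq k$ up to a factor depending on neither parameter.

\begin{thm}\label{main-2}
For all $k$ and $s$,
\begin{align}\label{ineq-upper}
f(k,s)<2\binom{ks+k-1}{k-1}.
\end{align}
There is an absolute constant $c>0$ such that for all $s\geq k$,
\begin{align}\label{ineq-lower}
f(k,s)\geq c\binom{ks+k-1}{k-1}.
\end{align}
In particular, $f(k,s)=\Theta(s^{k-1})$ for every fixed $k$.
\end{thm}

For $s<k$ our lower bound is less precise, but it still gives the correct exponential rate.

\begin{thm}\label{main-3}
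For fixed $s$ and $k\to\infty$ we have $f(k,s)\geq e^{-O(\sqrt{k})}\binom{ks+k-1}{k-1}$. Furthermore, $f(k,s)=e^{o(k)}\binom{ks+k-1}{k-1}$ as $k\to\infty$, uniformly in $s$.
\end{thm}

We turn to edges. For large $s$ the complete family has about $(ks)^k/k!$ edges. Frankl and Wang \cite{FW25} conjectured that for $k=3$ it is the largest member of a narrower class, the 2-resilient 3-graphs. Among $\nu$-critical families of large rank, the complete family turns out to be very far from optimal.

\begin{thm}\label{main-4}
For all $s\geq k$,
\begin{align}\label{ineq-edgelower}
g(k,s)\geq \frac{(ks)^k}{1600k^2}.
\end{align}
For fixed $k$ and $s\to\infty$,
\begin{align}\label{ineq-edgeupper}
g(k,s)\leq (1+o(1))\frac{(ks)^k}{k}.
\end{align}
\end{thm}

The upper bounds follow the approach of Frankl and Wang \cite{FW22}. They replace a pair of cross-intersecting families by its minimal transversals and control these by a weighted branching process, which in turn descends from \cite{EL}. We apply this to the edges and the maximum matchings of a family, and treat the last step of the process separately by Hall's theorem. That use of Hall's theorem is known as a crown reduction. Abu-Khzam \cite{A10} employed it to reduce set packing instances to $O(s^{k-1})$ elements, which anticipates the exponent in \eqref{ineq-upper}. The switching devices in our constructions are similar in spirit to the selector gadgets of Dell and Marx \cite{DM}.

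We now fix some notation and collect the tools. A {\it transversal} of a family is a set meeting all of its members. If $\nu(\hh)=s$, put
\[
\hm(\hh)=\{E_1\cup\cdots\cup E_s\colon E_1,\ldots,E_s\in\hh \mbox{ are pairwise disjoint}\}.
\]
The families $\hh$ and $\hm(\hh)$ are cross-intersecting. Say that $x\in E$ is {\it essential in the edge $E$} if some member of $\hm(\hh)$ is disjoint from $E\setminus\{x\}$. Then $\hh$ is $\nu$-critical if and only if every vertex of every edge is essential in it. Equivalently, every edge is a minimal transversal of $\hm(\hh)$.

Pairs $(A_i,B_i)$ with $|A_i|\leq a$ and $|B_i|\leq b$ form an {\it $(a,b)$-system} if $A_i\cap B_j=\emptyset$ holds exactly when $i=j$.

\vspace{6pt}
{\noindent\bf Bollob\'as's Theorem (\cite{B65}).} An $(a,b)$-system has at most $\binom{a+b}{b}$ pairs.

\vspace{6pt}
{\noindent\bf Behrend's Theorem (\cite{B46}, see also \cite{R93}).} For fixed $s\geq 2$ there is $D\subset[n]$ with $|D|\geq ne^{-O(\sqrt{\log n})}$ in which $d_1+\cdots+d_s=sd_0$ implies $d_0=d_1=\cdots=d_s$.

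\vspace{6pt}
{\noindent\bf Pippenger--Spencer Theorem (\cite{PS}, in the form of \cite{K96}).} Fix $k$ and let $\Delta\to\infty$. Suppose that in a $k$-uniform family every vertex lies in at most $\Delta$ edges and every two vertices lie in $o(\Delta)$ common edges. Then the family is a union of at most $(1+o(1))\Delta$ matchings.
\vspace{6pt}

The next inequality is due to Tuza. We include its short proof.

\begin{prop}[\cite{T85}]\label{prop-tuza}
In every $(a,b)$-system,
\[
\Big|\bigcup_i A_i\Big|\leq \sum_{1\leq j\leq a}\binom{j+b}{b}=\binom{a+b+1}{b+1}-1.
\]
\end{prop}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. After discarding pairs without changing the union, we may assume that each $A_i$ has an element $x_i$ lying in no other $A_j$. By Bollob\'as's theorem there are at most $\binom{a+b}{b}$ elements $x_i$. Put $A_i'=A_i\setminus\{x_i\}$, and take a minimal index set $I$ with $\bigcup_{i\in I}A_i'=\bigcup_iA_i'$. For $j\in I$ choose $y_j\in A_j'$ lying in no $A_i'$ with $i\in I\setminus\{j\}$. For $i\in I$ obtain $B_i'$ from $B_i$ by replacing each $x_j\in B_i$, $j\in I$, with $y_j$. The pairs $(A_i',B_i')$, $i\in I$, form an $(a-1,b)$-system, and the induction hypothesis completes the proof.
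\end{proof}

Finally, it is enough to construct families with many essential vertices.

\begin{prop}\label{prop-shrink}
Let $\hf$ be a family with $\nu(\hf)=s$. There are non-empty sets $E^*\subset E$, $E\in\hf$, such that $\hf^*=\{E^*\colon E\in\hf\}$ is $\nu$-critical and $\nu(\hf^*)=s$. If $x$ is essential in $E\in \hf$, then $x\in E^*$.
\end{prop}

\begin{proof}
Shrinking edges to non-empty subsets never decreases the matching number. Among all choices with $\nu(\hf^*)=s$, take one minimizing $\sum_E|E^*|$. Then $\hf^*$ is $\nu$-critical. Let $E_1,\ldots,E_s$ be a matching of $\hf$ avoiding $E\setminus\{x\}$. If $x\notin E^*$, then $E^*,E_1^*,\ldots,E_s^*$ are pairwise disjoint, which is impossible.
\end{proof}

\section{Branching in critical families}

This section contains the proofs of \eqref{ineq-upper} and \eqref{ineq-edgeupper}. Let $\hh$ be a $\nu$-critical family of rank at most $k$ with $\nu(\hh)=s$, and write $\hm=\hm(\hh)$. Members of $\hm$ have at most $ks$ elements. We start with the branching process of \cite{FW22}, adapted to the pair $\hh,\hm$.

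\begin{lem}\label{lem-branch}
For every set $S$,
\begin{align}\label{ineq-branch}
\sum_{E\in\hh,\ S\subset E}(ks)^{-|E\setminus S|}\leq 1.
\end{align}
\end{lem}

\begin{proof}
Start from the empty sequence with weight 1. Call a sequence $(x_1,\ldots,x_p)$ {\it final} if $S\cup\{x_1,\ldots,x_p\}$ is a transversal of $\hm$. If a current sequence is not final, choose any $M\in\hm$ disjoint from $S\cup\{x_1,\ldots,x_p\}$. Then divide the weight of the sequence equally among its extensions $(x_1,\ldots,x_p,y)$, $y\in M$. The entries of a sequence are distinct vertices, so the process terminates. The final sequences have total weight 1, and one of length $p$ has weight at least $(ks)^{-p}$.

\begin{claim}\label{claim-1}
If $S\subset E\in\hh$, then $E\setminus S$ is the set of entries of a final sequence.
\end{claim}

Indeed, take a longest sequence in the process with all entries in $E\setminus S$. If it were not final, then $E$ would meet the set $M$ chosen for it, and we would get a longer one. So its entries together with $S$ form a transversal of $\hm$ inside $E$. As $E$ is a minimal transversal, the claim follows.

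Different edges give different final sequences, and \eqref{ineq-branch} follows by adding their weights.
\end{proof}

\begin{proof}[Proof of \eqref{ineq-edgeupper}]
Apply \eqref{ineq-branch} with $|S|=0,1,2$. It shows that at most $(ks)^{k-1}$ edges have size less than $k$, that every vertex is in at most $\Delta=(ks)^{k-1}$ edges, and that every two vertices are in at most $(ks)^{k-2}=o(\Delta)$ edges. By the Pippenger--Spencer theorem, the edges of size $k$ are covered by $(1+o(1))\Delta$ matchings. Each of these has at most $s$ edges. Hence $|\hh|\leq (1+o(1))s(ks)^{k-1}$.
\end{proof}

For the vertices, we run the first $k-1$ steps of the process with as few members of $\hm$ as possible.

\begin{lem}\label{lem-core}
There is a set $Z$ with $|Z|<\binom{ks+k-1}{k-1}$ such that every edge $E\not\subset Z$ satisfies $|E\cap Z|=k-1$ and $|E\setminus Z|=1$.
\end{lem}

\begin{proof}
Let $\hm_0\subset\hm$ be minimal with the following property: every set of size at most $k-2$ that misses a member of $\hm$ also misses a member of $\hm_0$. By minimality, for each $M\in\hm_0$ there is a set $S_M$ of size at most $k-2$ that misses $M$ and meets all other members of $\hm_0$. The pairs $(M,S_M)$ form a $(ks,k-2)$-system. By Proposition \ref{prop-tuza}, the union $Z$ of $\hm_0$ has the required size.

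Run the process of Lemma \ref{lem-branch} with $S=\emptyset$, choosing $M$ from $\hm_0$ whenever the current sequence has length at most $k-2$. Then all entries in the first $k-1$ positions belong to $Z$. Now apply Claim \ref{claim-1}.
\end{proof}

Fix such a set $Z$ and put $Y=V(\hh)\setminus Z$.

\begin{lem}\label{lem-hall}
There are distinct $(k-1)$-sets $T_y\subset Z$, $y\in Y$, with $T_y\cup\{y\}\in\hh$.
\end{lem}

\begin{proof}
For $Y_0\subset Y$ let $\hn(Y_0)=\{E\cap Z\colon E\in\hh,\ E\cap Y_0\neq\emptyset\}$. If the lemma fails, then by Hall's theorem there is a minimal $Y_0$ with $|\hn(Y_0)|<|Y_0|$. Fix $y_0\in Y_0$. Hall's condition holds on $Y_0\setminus\{y_0\}$, and a system of distinct representatives for this set must use all of $\hn(Y_0)$. So there is an injection $\varphi\colon\hn(Y_0)\to Y_0$ with $T\cup\{\varphi(T)\}\in\hh$ for every $T\in\hn(Y_0)$.

Take an edge $E_0$ containing $y_0$ and a matching $E_1,\ldots,E_s$ avoiding $E_0\setminus\{y_0\}$. The sets $T_i=E_i\cap Z$, $0\leq i\leq s$, are non-empty and pairwise disjoint, hence distinct. Replace every $E_i$ that meets $Y_0$ by $T_i\cup\{\varphi(T_i)\}$, and keep the other $E_i$. This gives $s+1$ pairwise disjoint edges, a contradiction.
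\end{proof}

\begin{proof}[Proof of \eqref{ineq-upper}]
For $y\in Y$ choose $M_y\in\hm$ disjoint from $T_y$. Since $M_y$ meets every edge, $y\in M_y$. Form $B_y$ from $M_y$ by deleting $y$ and replacing every other $y'\in M_y\cap Y$ by an element of $T_{y'}\setminus T_y$. Such an element exists because $T_y$ and $T_{y'}$ are distinct sets of equal size. Then $|B_y|\leq ks-1$ and $T_y\cap B_y=\emptyset$.

Let $y'\in Y\setminus\{y\}$. The edge $T_{y'}\cup\{y'\}$ meets $M_y$, either in $T_{y'}$ or in $y'$. In both cases $T_{y'}\cap B_y\neq\emptyset$. So the pairs $(T_y,B_y)$ form a $(k-1,ks-1)$-system. By Bollob\'as's theorem and Lemma \ref{lem-core},
\[
|V(\hh)|\leq |Z|+|Y|<\binom{ks+k-1}{k-1}+\binom{ks+k-2}{k-1}<2\binom{ks+k-1}{k-1}.\qedhere
\]
\end{proof}

\section{Critical families with many vertices}

In this section we prove the lower bounds on $f(k,s)$. The three constructions share one principle. Any matching of size $s+1$ would have to partition a certain core, and the core has many partitions, all of a restricted form. Each of them is spoiled by adding a common new vertex to two of its parts.

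\begin{proof}[Proof of Theorem \ref{main-1}]
Take vertices $a_i,b_i,p_i^1,p_i^2,p_i^3,p_i^4$ for $i\in[m]$, a vertex $x_{ij}=x_{ji}$ for every pair $\{i,j\}\subset[m]$, a 4-set $C$ and two further vertices $y,z$. Let $\hh$ consist of the following triples, where $i\neq j$ and $c\in C$:
\[
\begin{array}{llll}
(\mathrm{I}) & \{a_i,p_i^1,p_i^2\},\ \{b_i,p_i^3,p_i^4\};\qquad &
(\mathrm{II}) & \{c,p_i^2,p_i^3\},\ \{c,p_i^4,p_i^1\};\\[3pt]
(\mathrm{III}) & \{a_i,a_j,x_{ij}\},\ \{b_i,b_j,x_{ij}\};\qquad &
(\mathrm{IV}) & \{c,a_i,y\},\ \{c,b_i,y\};\\[3pt]
(\mathrm{V}) & \{a_i,b_i,z\}. &&
\end{array}
\]
Give weight 2 to all $a_i$, $b_i$ and to the elements of $C$, weight 1 to all $p_i^r$, and weight 0 to the remaining vertices. Every edge has weight 4, and the total weight is $4(2m+2)$.

Suppose that there is a matching of size $2m+2$. It covers all vertices of positive weight. For each $i$, the four vertices $p_i^r$ are covered either by two edges of type I or by two edges of type II. Call $i$ {\it closed} in the first case and {\it open} in the second. The edges of type II cover an even number of elements of $C$, and at most one edge of type IV is used. Hence no edge of type IV is used, and exactly two indices $i,j$ are open. The last two edges must cover $a_i,b_i,a_j,b_j$. But then both contain $x_{ij}$ or both contain $z$. Thus $\nu(\hh)\leq 2m+1$.

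For every edge $E$ and every $v\in E$, we now find $2m+2$ edges including $E$ which are pairwise disjoint, except that $E$ meets one of the others in $\{v\}$. This shows that $\nu(\hh)=2m+1$ and that $v$ is essential in $E$. In the table, $i,j,l$ are distinct and every index not listed as open is closed. In the third and fifth rows, $c$ and $c'$ are the two elements of $C$ not used at the open index.
\[
\begin{array}{c|l|c|c}
\mbox{open} & \mbox{two further edges} & v & \mbox{types containing }v\\ \hline
i,j & \{a_i,a_j,x_{ij}\},\ \{b_i,b_j,x_{ij}\} & x_{ij} & \mathrm{III,\ III}\\
i,j & \{a_i,b_i,z\},\ \{a_j,b_j,z\} & z & \mathrm{V,\ V}\\
i & \{c,a_i,y\},\ \{c',b_i,y\} & y & \mathrm{IV,\ IV}\\
i,j & \{a_i,a_l,x_{il}\},\ \{b_i,b_j,x_{ij}\} & a_l & \mathrm{I,\ III}\\
i & \{c,a_i,y\},\ \{a_i,b_i,z\} & a_i & \mathrm{IV,\ V}\\
i,j & \{c,a_i,y\},\ \{b_i,b_j,x_{ij}\} & c & \mathrm{II,\ IV}
\end{array}
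\]
For $v\in\{p_i^3,p_i^4\}$, take $\{b_i,p_i^3,p_i^4\}$ and any edge of type II through $v$. Open one index $j\neq i$ with two more elements of $C$, and close all other indices. Then add $\{a_i,a_j,x_{ij}\}$ and $\{c,b_j,y\}$, where $c$ is the last element of $C$.

The family is invariant under permutations of $[m]$ and of $C$, and under the simultaneous exchange $a_i\leftrightarrow b_i$, $p_i^1\leftrightarrow p_i^3$, $p_i^2\leftrightarrow p_i^4$ for all $i$. Up to these symmetries, all pairs $(E,v)$ have been treated.
\end{proof}

For larger $k$, one edge has room for many pairs like $\{a_i,b_i\}$. This is what makes the constant in \eqref{ineq-lower} independent of $k$.

\begin{lem}\label{lem-block}
Let $k\geq 4$, $h=\lfloor k/2\rfloor-1$ and $N=h(s-1)$. If $N\geq k-1$, then
\begin{align}\label{ineq-block}
f(k,s)\geq 2^{k-2}\binom{N}{k-1}.
\end{align}
\end{lem}

\begin{proof}
Take $N$ disjoint 2-sets, called {\it couples}. Divide their union $B$ into sets $B_1,\ldots,B_{s-1}$, each made of $h$ couples. Call a $(k-1)$-set $T\subset B$ {\it split} if it contains no couple, and let $T'$ be the set of partners of its elements. For each unordered pair $\{T,T'\}$ introduce a new vertex $x_T=x_{T'}$. There are $2^{k-2}\binom{N}{k-1}$ such vertices. Take also new vertices $p_1,\ldots,p_{s-1}$ and a new set $C$ of size $2k-2$. Let $\hf$ consist of
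\begin{itemize}
\item[(i)] the sets $\{p_i\}\cup S\cup D$, where $S\subset B_i$ is a union of couples, $D\subset C$ and $|S|+|D|=2h$;
\item[(ii)] the sets $T\cup\{x_T\}$, where $T$ is split.
\end{itemize}
The rank of $\hf$ is $k$. Give weight 1 to the elements of $B\cup C$, weight $k-1-2h>0$ to each $p_i$, and weight 0 to each $x_T$. Every edge has weight $k-1$, and the total weight is $(s+1)(k-1)$.

A matching of size $s+1$ would cover all vertices of positive weight. It would therefore consist of $s-1$ edges of type (i) and two edges $T_1\cup\{x_{T_1}\}$, $T_2\cup\{x_{T_2}\}$, with $T_1\cup T_2$ a union of couples. As $T_1$ is split, this forces $T_2=T_1'$ and $x_{T_1}=x_{T_2}$, a contradiction. So $\nu(\hf)\leq s$.

Given a split set $T$, put $S_i=B_i\setminus(T\cup T')$. The numbers $2h-|S_i|$ add up to $2k-2$, so we can divide $C$ into sets $D_i$ of these sizes. The edges $\{p_i\}\cup S_i\cup D_i$ together with $T'\cup\{x_T\}$ form a matching of size $s$ avoiding $T$. Hence $\nu(\hf)=s$ and $x_T$ is essential in $T\cup\{x_T\}$. Proposition \ref{prop-shrink} gives \eqref{ineq-block}.
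\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Only \eqref{ineq-lower} remains. Suppose that $3/k+4/s<1$, and let $N$ be as in Lemma \ref{lem-block}. For $0\leq i\leq k-2$,
\[
2N-2i\geq (k-3)(s-1)-2(k-2)>ks-3s-3k\geq \left(1-\frac{3}{k}-\frac{4}{s}\right)k(s+1).
\]
In particular $N\geq k-1$, and \eqref{ineq-block} yields
\begin{align}\label{ineq-ratio}
\frac{f(k,s)}{\binom{ks+k-1}{k-1}}\geq \frac{1}{2}\prod_{0\leq i\leq k-2}\frac{2N-2i}{ks+k-1-i}\geq \frac{1}{2}\left(1-\frac{3}{k}-\frac{4}{s}\right)^{k-1}.
\end{align}
For $s\geq k\geq 8$ this is at least $\frac12(1-7/k)^{k-1}$. These numbers are positive and tend to $e^{-7}/2$, so they are bounded away from zero.

For each $k\leq 7$ it suffices to show that $f(k,s)=\Omega(s^{k-1})$ as $s\to\infty$. For $k=2$ use disjoint triangles, and for $4\leq k\leq 7$ use \eqref{ineq-block}. For $k=3$ use Theorem \ref{main-1}, adding a disjoint copy of $\binom{[5]}{3}$ when $s$ is even.
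\end{proof}

For fixed $s$ we need a different supply of partitions. Let $X$ be a set of size $(s+1)\ell$ containing $0,1,\ldots,s$. By a {\it partition} we now mean a sequence $P=(P_0,\ldots,P_s)$ of pairwise disjoint $\ell$-subsets of $X$ with $i\in P_i$ for all $i$. The next lemma comes from the hashing method of Coppersmith and Winograd \cite{CW}. Versions with many parts appear in \cite{VC,LS}, and we prove the form that we need.

\begin{lem}\label{lem-hash}
For fixed $s$ there is a collection $\hp$ of partitions with
\[
|\hp|\geq \left(\frac{(s+1)^{s+1}}{s^s}\right)^{\ell}e^{-O(\sqrt{\ell})}
\]
and the following property. If $P^0,\ldots,P^s\in\hp$ and $(P^0_0,P^1_1,\ldots,P^s_s)$ is a partition, then $P^0=\cdots=P^s$.
\end{lem}

\begin{proof}
By Stirling's formula, the number of partitions is $(s+1)^{(s+1)\ell}e^{-O(\log\ell)}$. For $s=1$ take all of them.

Let $s\geq 2$. Put $L=s^{s\ell/(s-1)}$ and $K=2(s+1)^{s+1}$, and choose a prime $p$ with $KL\leq p\leq 2KL$. Take $D$ from Behrend's theorem with $n=\lfloor (p-1)/s\rfloor$. Then $|D|\geq pe^{-O(\sqrt{\ell})}$, and $d_1+\cdots+d_s\equiv sd_0\pmod p$ has only constant solutions in $D$.

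Choose $\xi\colon X\to\mathbb{F}_p$ uniformly at random subject to $\xi(X)=0$, where $\xi(A)=\sum_{x\in A}\xi(x)$. Call $P$ {\it good with value $d\in D$} if $\xi(P_1)=\cdots=\xi(P_s)=d$, and hence $\xi(P_0)=-sd$. For given $P$ and $d$ this has probability $p^{-s}$. Let $\hp$ consist of those good $P$ for which no other good $Q$ has $Q_i=P_i$ for some $i$.

Let $P^0,\ldots,P^s\in\hp$ have values $d_0,\ldots,d_s$, and suppose that $Q=(P_0^0,\ldots,P_s^s)$ is a partition. From $\xi(X)=0$ we get $d_1+\cdots+d_s\equiv sd_0$. So the values are equal and $Q$ is good. It shares a part with every $P^i$, whence $Q=P^i$ for all $i$.

To estimate $|\hp|$, condition on $P$ being good with value $d$. Let $Q\neq P$ share a part with $P$. If $Q$ is good, then its value is also $d$. Join $i$ and $j$ whenever $P_i\cap Q_j\neq\emptyset$, and let the components of this graph on $\{0,\ldots,s\}$ have sizes $a_1,\ldots,a_r$. Then $2\leq r\leq s$, and so every $a_t$ is at most $s$. For each component $I$ we have $\bigcup_{i\in I}P_i=\bigcup_{i\in I}Q_i$. A function that is constant on all parts of $P$ and of $Q$ is constant on these $r$ unions. Hence the spans of the characteristic vectors of the two partitions intersect in dimension $r$. It follows that $Q$ is good with conditional probability at most $p^{-(s+1-r)}$.

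By convexity of $a\log a$, we have $a^{a\ell}\leq L^{a-1}$ for $1\leq a\leq s$. So the number of $Q$ with prescribed components is at most $\prod_t a_t^{a_t\ell}\leq L^{s+1-r}$. The components can be prescribed in at most $(s+1)^{s+1}$ ways. Thus the conditional probability of $P\notin\hp$ is at most $(s+1)^{s+1}L/p\leq 1/2$. Consequently,
\[
\mathbb{E}|\hp|\geq \frac{1}{2}(s+1)^{(s+1)\ell}e^{-O(\log\ell)}|D|p^{-s}\geq (s+1)^{(s+1)\ell}L^{-(s-1)}e^{-O(\sqrt{\ell})}.
\]
Since $L^{s-1}=s^{s\ell}$, some choice of $\xi$ gives the required collection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Apply Lemma \ref{lem-hash} with $\ell=k-1$. For every $P\in\hp$ take a new vertex $x_P$ and the edges
\[
P_0\cup\{x_P\},\quad P_1\cup\{x_P\},\quad P_2,\ \ldots,\ P_s.
\]
Each edge contains exactly one of $0,\ldots,s$. So $s+1$ pairwise disjoint edges would induce a partition of $X$. By the lemma they would all come from the same $P$, and two of them would contain $x_P$. On the other hand, $P_1\cup\{x_P\},P_2,\ldots,P_s$ is a matching avoiding $P_0$. Thus the matching number is $s$, and $x_P$ is essential in $P_0\cup\{x_P\}$. Proposition \ref{prop-shrink} gives $f(k,s)\geq|\hp|$. The first assertion now follows from
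\[
\binom{ks+k-1}{k-1}\leq\binom{(s+1)k}{k}\leq\left(\frac{(s+1)^{s+1}}{s^s}\right)^k.
\]

Let $\varepsilon>0$. The right-hand side of \eqref{ineq-ratio} is at least $e^{-\varepsilon k}$ once both $k$ and $s$ exceed a constant depending on $\varepsilon$. The finitely many remaining values of $s$ are covered by the first assertion. Together with \eqref{ineq-upper}, this proves the second assertion.
\end{proof}

\section{Critical families with many edges}

In this section we complete the proof of Theorem \ref{main-4}. For the branching process to be nearly tight, the matchings chosen along a sequence should be nearly disjoint. We therefore arrange $k-1$ large disjoint sets so that each of them is covered by some maximum matching.

\begin{proof}[Proof of \eqref{ineq-edgelower}]
For $k\leq 4$ the complete family $\binom{[ks+k-1]}{k}$ suffices, since it has at least $(ks)^k/k!$ edges. Let $s\geq k\geq 5$, and put $a=\lceil s/k\rceil$ and $m=s-1-a$. Then $m\geq(1-3/k)s$.

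Take vertices $v$, $w$, $u_i$ for $i\in[m]$, $v_t$ for $2\leq t\leq m+k-1$, and $w_t$ for $2-k\leq t\leq m-1$. Take further pairwise disjoint sets $A$, $C$ and $B_{ij}$, $i\in[m]$, $j\in[k-1]$, with
\[
|A|=a,\qquad |C|=a-1,\qquad |B_{ij}|=k-3.
\]
Put $B_j=B_{1j}\cup\cdots\cup B_{mj}$. For $i\in[m]$ and $j\in[k-1]$ define
\begin{align*}
R_{ij}&=\{u_i,v_{i+j},w_{i-j}\}\cup B_{ij},\\
V_j&=\{v\}\cup\{v_t\colon t-j\notin[m]\},\\
W_j&=\{w\}\cup\{w_t\colon t+j\notin[m]\}.
\end{align*}
Here $|R_{ij}|=k$ and $|V_j|=|W_j|=k-1$. Let $\hf$ consist of these sets, of all pairs with one element in $A$ and one in $C$, and of the {\it product edges}
\[
\{x,b_1,\ldots,b_{k-1}\},\qquad x\in A,\ b_1\in B_1,\ \ldots,\ b_{k-1}\in B_{k-1}.
\]
For each $j$, the collection $\mathcal{R}_j=\{V_j,W_j,R_{1j},\ldots,R_{mj}\}$ is a matching of size $m+2$ that covers $B_j$.

\begin{claim}\label{claim-2}
A matching of $\hf$ that covers $v,w,u_1,\ldots,u_m$ contains some $\mathcal{R}_j$.
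\end{claim}

Indeed, such a matching contains sets $V_j$, $W_{j'}$ and $R_{i,j(i)}$, $i\in[m]$. By disjointness, both $i\mapsto i+j(i)-j$ and $i\mapsto i-j(i)+j'$ are permutations of $[m]$. Summing over $i$ gives $mj=\sum_i j(i)=mj'$, so $j=j'$. With $\delta_i=j(i)-j$, summing squares gives
\[
2\sum_{i}i^2=\sum_i(i+\delta_i)^2+\sum_i(i-\delta_i)^2=2\sum_i i^2+2\sum_i\delta_i^2.
\]
Hence all $\delta_i$ vanish, proving the claim.

Every edge of $\hf$ contains exactly one element of $\{v,w,u_1,\ldots,u_m\}\cup A$, a set of size $s+1$. A matching of size $s+1$ would cover this set. By Claim \ref{claim-2} it would contain some $\mathcal{R}_j$, and therefore no product edge. But $A$ cannot be covered by disjoint pairs, because $|C|<|A|$. So $\nu(\hf)\leq s$.

Let $E=\{x,b_1,\ldots,b_{k-1}\}$ be a product edge, and let $\mathcal{C}$ be a matching of $a-1$ pairs between $A\setminus\{x\}$ and $C$. Then $\mathcal{R}_j\cup\mathcal{C}$ is a matching of size $s$ avoiding $E\setminus\{b_j\}$. Thus $\nu(\hf)=s$ and every $b_j$ is essential in $E$. Next let $b_1\in B_{i1}$. Since $k-3\geq 2$, there is a product edge $E'$ with $E\cap E'=\{x\}$ whose element of $B_1$ lies in $B_{i1}$. Replacing $R_{i1}$ by $E'$ in $\mathcal{R}_1\cup\mathcal{C}$ gives a matching of size $s$ avoiding $E\setminus\{x\}$. So $x$ is essential in $E$ as well.

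By Proposition \ref{prop-shrink}, all product edges belong to $\hf^*$. Therefore
\[
g(k,s)\geq a\big((k-3)m\big)^{k-1}\geq \frac{(ks)^k}{k^2}\left(1-\frac{3}{k}\right)^{2(k-1)}.
\]
The last factor increases with $k$, because
\[
-(k-1)\log\left(1-\frac3k\right)=3+\sum_{j\geq 1}\left(\frac{3^{j+1}}{j+1}-\frac{3^j}{j}\right)k^{-j}
\]
has positive coefficients. At $k=5$ the factor equals $(2/5)^8>1/1600$.
\end{proof}

\section{Further results and open problems}

Call $\hf\subset\binom{[n]}{k}$ {\it saturated} if $\nu(\hf)=s$ and adding any other $k$-subset of $[n]$ increases the matching number. The function $f(k,s)$ governs the number of such families.

\begin{prop}\label{prop-count}
For fixed $k,s$ and $n\to\infty$, the number of saturated families is $\Theta(n^{f(k,s)})$.
\end{prop}

\begin{proof}
Write $f=f(k,s)$, and let $\langle\hh\rangle$ be the family of $k$-subsets of $[n]$ containing an edge of $\hh$. For every saturated $\hf$ fix $\hf^*$ as in Proposition \ref{prop-shrink}. Since $\hf\subset\langle\hf^*\rangle$ and $\nu(\langle\hf^*\rangle)\leq s$, we have $\hf=\langle\hf^*\rangle$. As $|V(\hf^*)|\leq f$, there are $O(n^f)$ saturated families.

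Conversely, let $V\in\binom{[n]}{f}$. Place on $V$ a $\nu$-critical family $\hh$ attaining $f(k,s)$, and extend $\langle\hh\rangle$ to a saturated family $\hf$. For $x\in V$ take $E_0\in\hh$ containing $x$ and a matching $E_1,\ldots,E_s$ of $\hh$ avoiding $E_0\setminus\{x\}$. Enlarge these $s+1$ sets to $k$-sets, using distinct elements outside $V\cup V(\hf^*)$. Each enlarged set contains an edge of $\hf^*$. Two of these edges must intersect, and they can do so only in $x$. Hence $V\subset V(\hf^*)$, and equality holds since $|V|=f$. So different sets $V$ give different families $\hf$.
\end{proof}

Two gaps remain in our estimates. The first concerns small matching numbers, where Theorem \ref{main-3} loses a subexponential factor.

\begin{prob}
For fixed $s\geq 2$, does $f(k,s)/\binom{ks+k-1}{k-1}$ tend to zero as $k\to\infty$?
\end{prob}

The second is the factor of order $k$ between \eqref{ineq-edgelower} and \eqref{ineq-edgeupper}. We expect the lower bound to be the correct one, but we have no proof.

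\begin{prob}
Is there an absolute constant $C$ such that $g(k,s)\leq Ck^{k-2}s^k$ whenever $s$ is sufficiently large in terms of $k$?
\end{prob}

\end{document}
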